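\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ov}{\overline}
\newcommand{\1}{\mathbf{1}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\vol}{vol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
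\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The fourth moment of Dirichlet $L$-functions in function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the fourth moment of Dirichlet $L$-functions over $\Fq[T]$, taken over the primitive characters to a single modulus $R$, as $\deg R\to\infty$ with $q$ fixed. For every $q$ and every $R$ we obtain the full main term conjectured by Conrey, Farmer, Keating, Rubinstein and Snaith, with a power saving. The saving is $|R|^{-1/14+\epsilon}$ if $q$ is odd or $R$ is cubefree, and $|R|^{-1/30+\epsilon}$ in general. Earlier work gave the leading term. The off-diagonal terms are treated without a Kuznetsov formula, by means of a variance estimate for pairs of vector bundles on the projective line.
\end{abstract}
\maketitle

\section{Introduction}

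The fourth moment
\begin{equation}\label{inZ}
\sumstar_{\chi \bmod r}|L(\tfrac12,\chi)|^4,
\end{equation}
in which $\chi$ runs over the primitive characters modulo an integer $r$, is a basic test of our understanding of families of $L$-functions. Its leading term was found by Heath-Brown \cite{HB81} when $r$ does not have too many prime factors, and by Soundararajan \cite{Sound} in general. Conrey, Farmer, Keating, Rubinstein and Snaith \cite{CFKRS} conjectured a complete main term, which should be accurate up to a power of $r$.

This conjecture lies much deeper than the leading term. It leads to correlations of the divisor function in which the shift is far larger than the length of the sum. Young \cite{Young} proved it for prime $r$, saving $r^{-5/512+\epsilon}$. Blomer--Fouvry--Kowalski--Michel--Mili\'cevi\'c \cite{BFKMM1,BFKMM2} raised the exponent to $1/32$ and then to $1/20$, and Wu \cite{Wu} treated general moduli.

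Here we consider the corresponding problem over $\Fq[T]$, namely
\begin{equation}\label{inFF}
\sumstar_{\chi \bmod R}|L(\tfrac12,\chi)|^4,
\end{equation}
where $R$ is a monic polynomial of degree $n$. For $q\to\infty$ with $n$ fixed, such moments are governed by equidistribution theorems like that of Katz \cite{Katz}. Less is known for $q$ fixed and $n\to\infty$. For irreducible $R$, Tamam \cite{Tamam} showed that the mean value of $|L(\frac12,\chi)|^4$ is $\frac{q-1}{12q}n^4+O(n^3)$. Andrade and Yiasemides \cite{AY} found the leading term for general $R$.

We prove the conjecture of \cite{CFKRS} for \eqref{inFF}, with a power saving, for all $q$ and all $R$. To state it, write $\cL(z,\chi)=L(\frac12+\alpha,\chi)$ with $z=q^{-\alpha}$. A character is even (sign $+$) if it is trivial on $\Fq^\times$, and odd (sign $-$) otherwise. Put
\[
M^\pm=\sumstar_{\substack{\chi\bmod R\\ \chi\text{ of sign }\pm}}\cL(z_1,\chi)\cL(z_2,\chi)\cL(w_1,\ov\chi)\cL(w_2,\ov\chi).
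\]
Let $\varphi^*(R)$ be the number of primitive characters, and set $\varphi^+=\varphi^*(R)/(q-1)$ and $\varphi^-=\varphi^*(R)-\varphi^+$. Define
\[
\cZ(x)=\prod_{P\nmid R}\Big(1-\frac{x^{\deg P}}{|P|}\Big)^{-1},\qquad
Z(z_1,z_2;w_1,w_2)=\frac{\prod_{a,b\in\{1,2\}}\cZ(z_aw_b)}{\cZ(z_1z_2w_1w_2/q)},
\]
\[
\cX^-(z)=z^{n-1},\qquad \cX^+(z)=z^{n-1}\frac{\sqrt q-z}{\sqrt q\,z-1}.
\]
All of these are rational functions. With $\cX=\cX^\pm$, the conjectured mean value is
\begin{multline}\label{recipe}
\cR^\pm=Z(z_1,z_2;w_1,w_2)+\sum_{a,b\in\{1,2\}}\cX(z_a)\cX(w_b)\,Z(w_b^{-1},z_{3-a};z_a^{-1},w_{3-b})\\
+\cX(z_1)\cX(z_2)\cX(w_1)\cX(w_2)\,Z(w_1^{-1},w_2^{-1};z_1^{-1},z_2^{-1}).
\end{multline}
The poles of the six terms cancel near the unit torus (Lemma~\ref{symmetry}).

\begin{theorem}\label{main}
Fix a prime power $q$, and let $R\in\Fq[T]$ be monic of degree $n$. Let $\eta=1/14$ if $q$ is odd or $R$ is cubefree, and let $\eta=1/30$ otherwise. Then, as $n\to\infty$,
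\[
M^\pm=\varphi^\pm\,\cR^\pm+O\big(|R|^{1-\eta+\epsilon}\big),
\]
uniformly for $\log|z_a|,\log|w_b|=O(1/n)$.
\end{theorem}

\begin{remark}
Either $\varphi^*(R)=0$ or $\varphi^*(R)\gg|R|^{1-\epsilon}$, so the theorem saves a power whenever the family is not empty. The arguments of the variables are unrestricted, and so the formula holds at every point of the critical line.
\end{remark}

For an irreducible modulus the main term at the central point is an explicit polynomial in $n$.

\begin{corollary}\label{cor}
Let $u_\beta(x)=(x^4-x^2+\beta x)/12$ and $p_\beta(x)=u_\beta(x)-u_\beta(x-2)/q$. If $R$ is irreducible of degree $n$, then
\[
\frac1{|R|}\sumstar_{\chi\bmod R}|L(\tfrac12,\chi)|^4=\frac{q-2}{q-1}\,p_0(n+1)+\frac1{q-1}\,p_\beta\Big(n-\frac2{\sqrt q-1}\Big)+O\big(|R|^{-1/14+\epsilon}\big),
\]
where $\beta=4\sqrt q(\sqrt q+1)/(\sqrt q-1)^3$.
\end{corollary}

We outline the argument. The two sides of Theorem~\ref{main} are compared one Laurent coefficient at a time. A coefficient of $M^\pm$ counts solutions of
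\begin{equation}\label{congruence}
x_1x_2\equiv\lambda x_3x_4\pmod d,\qquad d\mid R,\quad\lambda\in\Fq^\times,
\end{equation}
in monic polynomials of prescribed degrees $k_1,\dots,k_4$. After a normalization both sides are symmetric in all four variables, and this lets us assume that $\max(k_1,k_2)+\max(k_3,k_4)\le n$. As in Young's work \cite{Young}, there are then two ranges, according to the size of $|k_1+k_2-k_3-k_4|$.

When this difference is at most $(1-2\eta)n$, we express the number of off-diagonal solutions of \eqref{congruence} through a Hecke operator. The operator acts on a function which counts pairs of independent sections of two vector bundles. Drinfeld's theorem bounds the operator, and the splitting of bundles on $\mathbb P^1$ bounds the variance of the function (\S\S\ref{sec:count}--\ref{sec:setup}). Passing from such an $L^2$ bound to a pointwise one is familiar from the study of Hecke points \cite{COU}, and Grimmelt and Merikoski \cite{GM} treat determinant equations over $\Z$ in a related way. The resulting main term is matched with \eqref{recipe} in \S\ref{sec:main}.

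When the difference is larger, Poisson summation leads to bilinear forms in $e(m\ov x/d)$ (\S\ref{sec:error}). We estimate these by counting pairs of inverses with a given difference. One count uses complete exponential sums. The other is an elementary argument going back to Heath-Brown \cite{HB78}; see Kerr--Shparlinski--Wu--Xi \cite{KSWX} for general integer moduli and Bagshaw \cite{Bagshaw} for function fields. The smaller exponent in characteristic two comes only from the complete sums to prime power moduli.

\section{Preliminaries and Notation}

Implied constants may depend on $q$ and $\epsilon$, and $\epsilon$ need not be the same at each occurrence. Throughout, $n$ is large and $Q=|R|=q^n$. We put $\theta=1/2$ if $q$ is odd or $R$ is cubefree, and $\theta=4/5$ otherwise. In both cases
\begin{equation}\label{eta}
\eta\le1/14,\qquad 6\eta\le1-\theta.
\end{equation}

\subsection{Dirichlet $L$-functions}
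We write $\cM_k$ for the set of monic polynomials of degree $k$, and $|f|=q^{\deg f}$. Divisors are monic, $P$ denotes a monic irreducible, and $\mu,\varphi,\tau$ are the M\"obius, Euler and divisor functions. We often use the bound $\tau(f)\ll|f|^\epsilon$. For $\alpha\in\Fq((1/T))$, we let $e(\alpha)$ be the value of a fixed nontrivial additive character of $\Fq$ at the coefficient of $T^{-1}$ in $\alpha$.

For $\chi$ primitive modulo $R$ we have
\[
\cL(z,\chi)=\sum_{0\le k<n}b_k(\chi)z^k,\qquad b_k(\chi)=q^{-k/2}\sum_{f\in\cM_k}\chi(f).
\]
For the sign $-$ put $\Gamma(z)=1$ and $n_0=n-1$. For the sign $+$ put $\Gamma(z)=1-z/\sqrt q$ and $n_0=n-2$. Then $\cL^*=\cL/\Gamma$ is a polynomial, and by \cite[Chapters 4 and 9]{Rosen}
\begin{equation}\label{FE}
\cL^*(z,\chi)=\varepsilon_\chi z^{n_0}\cL^*(1/z,\ov\chi),\qquad|\varepsilon_\chi|=1.
\end{equation}
Observe that $\cX(z)=z^{n_0}\Gamma(z)/\Gamma(1/z)$.

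\subsection{Character sums}
For $(u,R)=1$ we have
\begin{equation}\label{orth}
\sumstar_{\chi\bmod R}\chi(u)=\sum_{d\mid(R,u-1)}\mu(R/d)\varphi(d).
\end{equation}
Let $G(\chi)=\sum_{a\bmod R}\chi(a)e(a/R)$. For primitive $\chi$ we have $G(\chi)G(\ov\chi)=\chi(-1)Q$ and $\ov\chi(f)G(\chi)=\sum_a\chi(a)e(af/R)$. If $a\ne0$ and $\deg a<n$, the sum of $e(af/R)$ over $f\in\cM_k$ is $q^ke(aT^k/R)$ when $\deg a<n-k$, and is zero otherwise \cite{Hayes}. Hence
\begin{equation}\label{poisson}
b_k(\ov\chi)=\frac{q^{k/2}G(\ov\chi)}{Q}\sum_{\substack{a\ne0\\ \deg a<n-k}}\chi(a)\,e\Big(-\frac{aT^k}R\Big).
\end{equation}
This Poisson formula is a coefficientwise form of the degree one functional equations of Florea--Lal\'in--Malik--Sahay \cite[\S3]{FLMS}.

\begin{lemma}\label{complete}
For $d\mid R$ and any $a,a',h\in\Fq[T]$,
\[
C:=\sum_{\substack{x\bmod d\\(1-hx,d)=1}}e\Big(\frac{ax+a'x\,\ov{(1-hx)}}d\Big)\ll|d|^{\theta+\epsilon}\,|(a,a',d)|\,|(h,d)|.
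\]
In particular, taking $h=1$, Kloosterman sums modulo $d$ with unit arguments are $O(|d|^{\theta+\epsilon})$.
\end{lemma}

\begin{proof}
We apply the Chinese Remainder Theorem and remove the common factor $(a,a',d)$. It then suffices to prove that $|C|\le2|P|^{\theta l}|(h,P^l)|$ when $d=P^l$ and $P\nmid(a,a')$. For $l=1$ this is trivial if $P\mid h$. If $P\nmid h$, the substitution $y=1-hx$ reduces it to Weil's bound \cite[Theorem 5.45]{LN}.

Let $l\ge2$ and $f(x)=ax+a'x/(1-hx)$. Then $f'(x)=a+a'(1-hx)^{-2}$ and
\begin{equation}\label{taylor}
f(x+y)-f(x)=yf'(x)+\frac{a'hy^2}{(1-hx)^2(1-hx-hy)}.
\end{equation}
Suppose that $1\le r<l$ and $P^l\mid hP^{2r}$. Averaging over shifts $y\equiv0\pmod{P^r}$ leaves only those $x$ with $f'(x)\equiv0\pmod{P^{l-r}}$. This congruence forces $a$ and $a'$ to be units. It confines $1-hx$ to at most $N$ classes modulo $P^{l-r}$, where $N=2$ for odd $q$ and $N=|P|^{\lfloor(l-r)/2\rfloor}$ for even $q$. Thus
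\[
|C|\le N\,|P|^r\,|(h,P^l)|.
\]

For even $q$ take $r=\lceil l/2\rceil$. The exponent $\lceil l/2\rceil+\lfloor l/4\rfloor$ is at most $4l/5$, and it equals $l/2$ when $l=2$.

For odd $q$ take $r=\lfloor l/2\rfloor$. This is allowed unless $l$ is odd and $P\nmid h$. In that last case, \eqref{taylor} shows that the average over $y\equiv0\pmod{P^r}$ vanishes unless $f'(x)\equiv0\pmod{P^r}$. There are at most $2|P|^{r+1}$ such $x$. For each of them the average is a normalized quadratic Gauss sum, of modulus $|P|^{-1/2}$.
\end{proof}

\begin{lemma}\label{gauss}
For $(u,R)=1$,
\[
\sumstar_{\chi\bmod R}G(\ov\chi)\chi(u)=\sum_{\substack{dd_1=R\\(d,d_1)=1}}\mu(d_1)^2\varphi(d)\,e\Big(\frac{u\ov{d_1}}d\Big),\qquad
\sumstar_{\chi\bmod R}G(\ov\chi)^2\chi(u)\ll Q^{1+\theta+\epsilon}.
\]
\end{lemma}

\begin{proof}
By \eqref{orth}, the first sum is $\sum_{dd_1=R}\mu(d_1)\varphi(d)\sum_ye(y/R)$, where $y$ runs over the units modulo $R$ with $y\equiv u\pmod d$. If $P\mid(d,d_1)$, shifting $y$ by multiples of $R/P$ shows that the inner sum vanishes. Otherwise it equals $\mu(d_1)e(u\ov{d_1}/d)$.

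For the second sum, open one Gauss sum and use the first formula. The term with modulus $d$ becomes $\mu(d_1)\varphi(d)$ times a Kloosterman sum modulo $d$ with unit arguments, and Lemma~\ref{complete} applies.
\end{proof}

\subsection{Adelic lattices and Hecke operators}\label{sec:adeles}
Let $K=\Fq(T)$, let $\A$ be its ring of adeles, and let $\cO=\prod_v\cO_v$, the product being over all places. We write $\fm$ for the maximal ideal of $\cO_\infty$. Haar measures are normalized by $\vol(\cO_P)=\vol(\fm)=1$, so that $\vol(\A/K)=1$.

A \emph{lattice} is a set of row vectors $\Lambda=\prod_v\Lambda_v=\cO^2g$ with $g\in\GL_2(\A)$. It defines a vector bundle $\cE$ of rank two on $\mathbb P^1$ with $H^0(\cE)=K^2\cap\Lambda$ and $\vol(\Lambda)=q^{\deg\cE+2}$. For $B\ge2$, we say that $\Lambda$ has \emph{size at most $B$} if $c\,\cO^2\subset\Lambda\subset c^{-1}\cO^2$ for an idele $c$ with $|c|\ge1/B$.

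For a locally constant, compactly supported function $W$ on the $2\times2$ matrices over $\A$, put
\[
\cN(W)=\sum_{\gamma\in\GL_2(K)}W(\gamma),\qquad
\cV(W)=\int_{\SL_2(K)\backslash\SL_2(\A)}\sum_{\gamma\in\GL_2(K)}W(\gamma s)\,ds,
\]
where $ds$ is the invariant probability measure. The Tamagawa number of $\SL_2$ is $1$ \cite[Chapter III]{Weil}. Therefore, for $W=\prod_vW_v$, unfolding gives
\begin{equation}\label{densities}
\cV(W)=\sum_{h\in K^\times}\prod_v\sigma_v(h),
\end{equation}
where $\sigma_v$ is the density of the push-forward of the measure $W_v(x)\,dx$ under the determinant. We also use Siegel's mean value formula from the same source: the mean number of nonzero points of $K^2s$ in $\Lambda$ is $\vol(\Lambda)$.

Let $G^1=\{g\in\GL_2(\A):|\det g|=1\}$, and let $\Omega$ be its quotient by $\GL_2(K)$ and by the scalars of norm one. We give $\Omega$ its invariant probability measure. It is an open subset of $\PGL_2(K)\backslash\PGL_2(\A)$, and we extend functions on it by zero. For $F\in L^2(\Omega)$ let $F^\flat(g)=\int F(sg)\,ds$. This is the orthogonal projection of $F$ onto the functions of $\det g$.

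In $L^2(\PGL_2(K)\backslash\PGL_2(\A))$, the orthogonal complement of the functions of the determinant consists of the cuspidal and continuous spectra \cite{Harder,MW}. The continuous spectrum is made of unitary principal series. The cuspidal spectrum satisfies the Ramanujan--Petersson conjecture, by Drinfeld \cite{Drinfeld}. We use this in the following form.

\begin{theorem}[Drinfeld]\label{drinfeld}
Let $d$ be monic, let $\Lambda$ be a lattice, and let $\cT_d$ be the Hecke operator which sums over the sublattices of $\Lambda$ of colength $v_P(d)$ at each $P\mid d$. Consider the functions in the above complement which are invariant under the stabilizer of $\Lambda_P$ for all $P\mid d$. On these functions $\cT_d$ has norm at most $\tau(d)|d|^{1/2}$.
\end{theorem}

\section{Counting matrices}\label{sec:count}

In this section $\Lambda_1,\Lambda_2$ are lattices of size at most $B$, with volumes $V_1,V_2$. We regard $\Lambda_1\times\Lambda_2$ as the set of matrices with first row in $\Lambda_1$ and second row in $\Lambda_2$.

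\begin{lemma}\label{rogers}
We have $\cV(\1_{\Lambda_1\times\Lambda_2})\le V_1V_2$.
\end{lemma}

\begin{proof}
In \eqref{densities}, integrate over the first row $x$ last. For almost every $x\in\Lambda_1$, the image of $\Lambda_2$ under $y\mapsto\det(x,y)$ is $c\,\cO$ for some idele $c$. Each nonempty fibre of this map has measure $V_2/\vol(c\,\cO)$. By Riemann--Roch on $\mathbb P^1$, the set $c\,\cO$ contains at most $\vol(c\,\cO)$ elements $h\in K^\times$. So the sum over $h$ is at most $V_2$, and integrating over $x$ gives the result.
\end{proof}

\begin{lemma}\label{variance}
Let $F(g)=\#\{\gamma\in\GL_2(K):\gamma g\in\Lambda_1\times\Lambda_2\}$. Then $F\in L^2(\Omega)$ and
\[
\|F-F^\flat\|^2\ll(\log B)^2\,V_1V_2(1+V_1+V_2).
\]
\end{lemma}

\begin{proof}
The ideles of norm one form the group $K^\times\cO^\times$, so $F$ is a function on $\Omega$. For $\nu=1,2$, write the bundle attached to $\Lambda_\nu g^{-1}$ as
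\[
\cE_\nu=O(a_\nu)\oplus O(b_\nu),\qquad a_\nu\ge b_\nu,\qquad q^{a_\nu+b_\nu+2}=V_\nu.
\]
Let $\ell_\nu\subset K^2$ be the line of the first summand, with a fixed choice if $a_\nu=b_\nu$. Then $F(g)$ counts the pairs of sections of $\cE_1$ and $\cE_2$ which are linearly independent over $K$. Apply Siegel's formula and Lemma~\ref{rogers} to the twists of these bundles by $O(-a)$ and $O(-a')$. For all integers $a,a'$ this gives
\begin{equation}\label{tails}
\Pr(a_\nu\ge a)\le V_\nu q^{-2a},\qquad
\Pr(a_1\ge a,\ a_2\ge a',\ \ell_1\ne\ell_2)\le V_1V_2q^{-2a-2a'}.
\end{equation}

Let $c=(V_1-1)(V_2-1)$ if $V_1,V_2\ge q^2$, and let $c=0$ otherwise. We claim that
\begin{equation}\label{pointwise}
|F(g)-c|\ll V_2q^{a_1}+V_1q^{a_2}+q^{a_1+a_2}\1_{\ell_1\ne\ell_2}.
\end{equation}
If $b_\nu\ge0$, then $\cE_\nu$ has exactly $V_\nu$ sections. If $b_\nu<0$, then all its sections lie on $\ell_\nu$, and $V_\nu\le q^{a_\nu+1}$. In either case no line contains more than $q^{a_\nu+1}$ nonzero sections. There are now three cases.
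\begin{itemize}
\item If $b_1,b_2\ge0$, then $c-F(g)$ is the number of dependent pairs of nonzero sections, which is at most $V_2q^{a_1+1}$.
\item If $b_1<0\le b_2$, then $F(g)$ and $c$ are both at most $V_2q^{a_1+1}$. The case $b_2<0\le b_1$ is symmetric.
\item If $b_1,b_2<0$, then $c\le V_2q^{a_1+1}$ and $F(g)\le q^{a_1+a_2+2}\1_{\ell_1\ne\ell_2}$.
\end{itemize}
This proves \eqref{pointwise}.

The degrees of $\cE_1$ and $\cE_2$ are $O(\log B)$, and the degrees of any one line in the two bundles differ by $O(\log B)$. Let $J$ be a large constant multiple of $\log B$. Then $a_1,a_2\ge-J$ always. If $a_\nu>J$ for some $\nu$, the quotients of both bundles by the line $\ell_\nu$ have negative degree. All sections then lie on $\ell_\nu$, and $F(g)=0$. By \eqref{tails}, such $g$ contribute at most $c^2(V_1+V_2)q^{-2J}\le V_1V_2(V_1+V_2)$ to $\|F-c\|^2$.

For the other $g$ we square \eqref{pointwise} and apply \eqref{tails} to each of the $O(J^2)$ values of $(a_1,a_2)$. This gives the stated bound for $\|F-c\|^2$, and $\|F-F^\flat\|\le\|F-c\|$.
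\end{proof}

\begin{proposition}\label{count}
Let $d$ be monic, and suppose that $\Lambda_{1,P}$ and $\Lambda_{2,P}$ are homothetic for every $P\mid d$. Let $W$ be the indicator function of the matrices in $\Lambda_1\times\Lambda_2$ whose determinant lies in $d\cdot\det(\Lambda_{1,P},\Lambda_{2,P})$ for every $P\mid d$. Let $I$ be the index in $\GL_2(\cO)$ of the subgroup $H$ stabilizing both lattices. Then
\[
|\cN(W)-\cV(W)|^2\ll(B|d|)^\epsilon\,\frac{IV_1V_2}{|d|}\Big(1+\frac{V_1+V_2}{|d|}\Big).
\]
\end{proposition}

\begin{proof}
For $\gamma\in\GL_2(K_P)$, let $N_l(\gamma)$ be the number of sublattices of $\cO_P^2$ of colength $l$ which contain both rows of $\gamma$. It vanishes unless $\gamma$ is integral. If $\gamma$ has elementary divisors $P^a,P^b$ with $0\le a\le b$, then $N_l(\gamma)$ counts submodules of $\cO_P/P^a\oplus\cO_P/P^b$, so
\[
N_l(\gamma)=\sum_{0\le m\le\min(a,\,l,\,a+b-l)}|P|^m.
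\]
It follows that for $l\ge1$ the difference $N_l(\gamma)-|P|N_{l-1}(\gamma/P)$ is the indicator function of the integral $\gamma$ with $P^l\mid\det\gamma$. Thus, on invertible matrices,
\begin{equation}\label{heckeid}
W=\sum_{r\mid d}\mu(r)|r|\sum_h\1_{\Lambda_1rh\times\Lambda_2rh}.
\end{equation}
Here $r$ and $h$ act only at the primes dividing $d$, and $\Lambda_1h$ runs over the sublattices defining $\cT_{d/r}$.

Fix $r$, and let $t$ be the matrix $\operatorname{diag}(T^{\deg(dr)},1)$ at the infinite place, so that $rht\in G^1$. Let $F$ be the function of Lemma~\ref{variance} for the lattices $\Lambda_\nu t^{-1}$. These have volumes $V_\nu/|dr|$ and size at most $B|d|^2$. Put
\[
\Phi(g)=\sum_h(F-F^\flat)\big(g(rht)^{-1}\big).
\]
The functional $\cN-\cV$ takes the value $\Phi(1)$ on the inner sum in \eqref{heckeid}. The function $\Phi$ is a translate of $\cT_{d/r}(F-F^\flat)$. Hence Theorem~\ref{drinfeld} and Lemma~\ref{variance} give
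\[
\|\Phi\|^2\ll(B|d|)^\epsilon\,\frac{|d|}{|r|}\cdot\frac{V_1V_2}{|dr|^2}\Big(1+\frac{V_1+V_2}{|d|}\Big).
\]
The group $H$ permutes the sets $\Lambda_1rh\times\Lambda_2rh$, so $\Phi$ is right $H$-invariant. The image of $H$ in $\Omega$ has measure $\gg1/I$, and therefore $|\Phi(1)|^2\ll I\|\Phi\|^2$. It remains to multiply $\Phi(1)$ by $|r|$ and sum over $r\mid d$.
\end{proof}

\section{Setting up the proof}\label{sec:setup}

For $k=(k_1,k_2,k_3,k_4)\in\Z^4$ we always write
\[
i=k_1+k_2,\qquad j=k_3+k_4.
\]
We call $k$ \emph{admissible} if $\max(k_1,k_2)+\max(k_3,k_4)\le n$. In that case $i+j\le2n$. Let $c^\pm(k)$ be the coefficient of $z_1^{k_1}z_2^{k_2}w_1^{k_3}w_2^{k_4}$ in $M^\pm$. Let $\Delta(k)$ be the same coefficient in the power series $Z(z_1,z_2;w_1,w_2)$. Both vanish unless $k\ge0$, meaning that all entries of $k$ are nonnegative.

For $k\ge0$ and $\lambda\in\Fq^\times$, put
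\[
c_\lambda(k)=\sumstar_{\chi\bmod R}\ov\chi(\lambda)\,b_{k_1}(\chi)b_{k_2}(\chi)b_{k_3}(\ov\chi)b_{k_4}(\ov\chi),
\]
so that
\begin{equation}\label{parity}
c^+=\frac1{q-1}\sum_\lambda c_\lambda,\qquad c^-=c_1-c^+.
\end{equation}
By \eqref{orth}, $c_\lambda(k)$ is a weighted count of the solutions of \eqref{congruence} with $x_\nu\in\cM_{k_\nu}$ coprime to $R$. The monoid $\Sigma=\{a\in\Z_{\ge0}^4:a_1+a_2=a_3+a_4\}$ has generating function
\begin{equation}\label{monoid}
\frac{1-Y_1Y_2Y_3Y_4}{(1-Y_1Y_3)(1-Y_1Y_4)(1-Y_2Y_3)(1-Y_2Y_4)}.
\end{equation}
Comparing Euler products, we see that the equation $x_1x_2=x_3x_4$ has $q^{(i+j)/2}\Delta(k)$ such solutions. Hence
\begin{equation}\label{split}
c_\lambda(k)=\1_{\lambda=1}\varphi^*(R)\Delta(k)+q^{-(i+j)/2}\sum_{d\mid R}\mu(R/d)\varphi(d)\,\cN(W_d).
\end{equation}
Here $W_d$ is the indicator function of the adelic matrices $\left(\begin{smallmatrix}x_1&x_3\\ \lambda x_4&x_2\end{smallmatrix}\right)$ with the following properties: $x_\nu\in T^{k_\nu}(1+\fm)$ at infinity; the entries are integral at every $P$ and are units at every $P\mid R$; and the determinant is divisible by $d$.

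For admissible $k\ge0$ we have $\cN(W_d)\ll Q^\epsilon q^{i+j}/|d|$. To see this, choose the nonzero determinant and the shorter of the two products, and apply the divisor bound. Thus
\begin{equation}\label{trivial}
c^\pm(k)=\varphi^\pm\Delta(k)+O\big(Q^\epsilon q^{(i+j)/2}\big).
\end{equation}
We need a more precise result when $i+j$ is near $2n$.

\begin{proposition}\label{balanced}
For admissible $k\ge0$ and $d\mid R$,
\[
q^{-(i+j)/2}\varphi(d)\big(\cN(W_d)-\cV(W_d)\big)\ll Q^{1/2+\epsilon}q^{(|k_1-k_3|+|k_2-k_4|)/2}.
\]
\end{proposition}

\begin{proof}
We decompose $W_d$, place by place, into functions to which Proposition~\ref{count} applies.

\emph{The infinite place.} Multiplying a row by an element of $\Fq^\times$ changes neither $\cN$ nor $\cV$. The $\Fq^\times$-multiples of the set of allowed first rows are disjoint. Their union is the difference of the two lattices
\[
\Fq\cdot(T^{k_1},T^{k_3})+(T^{k_1}\fm\times T^{k_3}\fm)\qquad\text{and}\qquad T^{k_1}\fm\times T^{k_3}\fm.
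\]
The second row is treated in the same way. So we may replace the infinite component of $W_d$ by four products of two lattices, whose volumes are $\asymp q^{k_1+k_3}$ and $\asymp q^{k_2+k_4}$. The common stabilizer of each pair has index $O(q^{|k_1-k_3|+|k_2-k_4|})$ in $\GL_2(\cO_\infty)$.

\emph{A prime $P\mid R$.} Let $l=v_P(d)\ge0$, and let $\Psi$ be the component of $W_d$ at $P$. For $a\in\Z_{\ge0}^4$, let $\Psi_a$ be the indicator function of the conditions $v_P(x_\nu)\ge a_\nu$ for all $\nu$ and $v_P(\det)\ge l$. Put
\[
\Sigma_0=\{a\in\Sigma:a_1+a_2<l\},\qquad \Sigma_1=\{a:a_1+a_2\ge l,\ a_3+a_4\ge l\}.
\]
We claim that $\Psi$ is a linear combination of the $\Psi_a$ with $a\in\Sigma_0\cup\Sigma_1$ and all $a_\nu\le l+1$, with coefficients $O((l+1)^4)$.

Let $m(a)$ be the coefficients of the reciprocal of \eqref{monoid}. They are bounded and supported on $\Sigma$, and $\sum_{a\le b}m(a)=\1_{b=0}$ for $b\in\Sigma$. If a matrix has $v_P(\det)\ge l$, then the vector $b$ of the valuations of its entries lies in $\Sigma_0\cup\Sigma_1$. It follows that $\Psi-\sum_{a\in\Sigma_0}m(a)\Psi_a$ is supported where $b\in\Sigma_1$. There the condition on the determinant is automatic, so this difference is a function of the four numbers $\min(b_\nu,l+1)$. Differencing in each coordinate expands it in the $\Psi_a$. Only $a\in\Sigma_1$ occur, because $\Sigma_1$ is closed under increasing coordinates. This proves the claim.

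Fix $a\in\Sigma_0\cup\Sigma_1$, and put $|a|=\sum_\nu a_\nu$ and $c=\min(l,a_1+a_2,a_3+a_4)$. Then $\Psi_a$ has the form required in Proposition~\ref{count}, with modulus $P^{l-c}$ and lattices
\[
P^{a_1}\cO_P\times P^{a_3}\cO_P,\qquad P^{a_4}\cO_P\times P^{a_2}\cO_P.
\]
Indeed, these lattices are homothetic if $a\in\Sigma_0$, and $c=l$ if $a\in\Sigma_1$. Their common stabilizer has index at most $2|P|^\delta$ in $\GL_2(\cO_P)$, where
\[
\delta=\max\big(|a_1-a_3|,\ |a_2-a_4|,\ |a_1+a_2-a_3-a_4|\big).
\]
Each of these three numbers is at most $|a|-c$, and each is at most the sum of the other two. The third is at most $|a|-2c$. Hence
\begin{equation}\label{delta}
\delta\le|a|-c,\qquad\delta\le|a|-2c+\min(a_1+a_3,a_2+a_4).
\end{equation}

\emph{Conclusion.} By the divisor bound, the coefficients in the resulting decomposition of $W_d$ have total size $O(Q^\epsilon)$. All the lattices have size at most $Q^{O(1)}$. For each term, Proposition~\ref{count} bounds $|\cN-\cV|^2$ by $Q^\epsilon q^{i+j+|k_1-k_3|+|k_2-k_4|}$ times
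\[
\frac1{|d|}\prod_{P\mid R}|P|^{\delta-|a|+c}\cdot\Big(1+\frac{q^{k_1+k_3}}{|d|}\prod_{P\mid R}|P|^{c-a_1-a_3}+\frac{q^{k_2+k_4}}{|d|}\prod_{P\mid R}|P|^{c-a_2-a_4}\Big),
\]
where $a$, $c$ and $\delta$ depend on $P$. By \eqref{delta} and admissibility, the last display is $O(Q/|d|^2)$.
\end{proof}

\section{Evaluating the main terms}\label{sec:main}

Write $\cZ(x)=\rho(x)/(1-x)$, where $\rho(x)=\prod_{P\mid R}(1-x^{\deg P}/|P|)$. We shall use the bounds
\begin{equation}\label{bounds}
\begin{gathered}
\rho(x)\ll Q^\epsilon\quad(|x|\le q),\qquad \cZ(x)^{-1}\ll Q^\epsilon\quad(|x|\le1),\\
\cX(z)\ll|z|^n\quad(q^{-2/5}\le|z|\le q^{2/5}).
\end{gathered}
\end{equation}
Let $H^\pm(i,j)$ be the coefficient of $s^it^j$ in the Laurent expansion of
\begin{equation}\label{defH}
\frac{\rho(1)^2}{\cZ(1/q)}\,\cX^\pm(s)\cX^\pm(t)\,\cZ(st)\,\cZ\Big(\frac1{st}\Big)\qquad\text{on}\quad q^{-1/2}<|s|,|t|<1.
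\end{equation}
Integrating over $|s|=|t|=q^{-2/5}$ gives
\begin{equation}\label{Hbound}
H^\pm(i,j)\ll Q^\epsilon q^{-2(2n-i-j)/5}.
\end{equation}

\subsection{The off-diagonal main term}

\begin{proposition}\label{asymp}
For admissible $k\ge0$,
\[
c^\pm(k)=\varphi^\pm\big(\Delta(k)+H^\pm(i,j)\big)+O\big(Q^{1/2+\epsilon}q^{(|k_1-k_3|+|k_2-k_4|)/2}\big).
\]
\end{proposition}

\begin{proof}
By \eqref{split} and Proposition~\ref{balanced}, it remains to compute
\[
A_\lambda=q^{-(i+j)/2}\sum_{d\mid R}\mu(R/d)\varphi(d)\cV(W_d).
\]
We use \eqref{densities}, in which only nonzero polynomials $h$ divisible by $d$ contribute. The densities at the finite places are
\[
\sigma_P(h)=\begin{cases}(1-|P|^{-2})\sum_{0\le m\le v_P(h)}|P|^{-m}&\text{if }P\nmid R,\\
(1-|P|^{-1})^3&\text{if }P\mid R,\ P\mid h,\\
(1-|P|^{-1})^2(1-2|P|^{-1})&\text{if }P\mid R,\ P\nmid h.\end{cases}
\]
Put
\[
S_r=\sum_{h\in\cM_r}\prod_P\sigma_P(h)\sum_{d\mid(R,h)}\mu(R/d)\varphi(d),
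\]
with $S_r=0$ for $r<0$. The series $S(x)=\sum_rS_rx^r$ is an Euler product. With $Y=x^{\deg P}$, its factors at $P\nmid R$ and at $P^l\,\|\,R$ are respectively
\[
\frac{1-|P|^{-2}}{(1-Y)(1-Y/|P|)}\qquad\text{and}\qquad\Big(1-\frac1{|P|}\Big)^2\varphi^*(P^l)\,\frac{Y^l-Y^{l-1}/|P|}{1-Y}.
\]
Here we used $\varphi^*(P)=|P|-2$, and $\varphi^*(P^l)=|P|^l(1-|P|^{-1})^2$ for $l\ge2$. Therefore
\begin{equation}\label{S}
S(x)=\varphi^*(R)\,\frac{\rho(1)^2}{\cZ(1/q)}\cdot\frac{x^n\rho(1/x)\cZ(x)}{1-qx}.
\end{equation}
This is holomorphic for $|x|<1$, because $\rho(q)=0$.

At infinity, the products $x_1x_2$ and $x_3x_4$ have density $1$ on $T^i(1+\fm)$ and $T^j(1+\fm)$. So $\sigma_\infty(h)$ is the volume of $T^i(1+\fm)\cap(h+\lambda T^j(1+\fm))$, and
\[
A_\lambda=A_\lambda(i,j)=\begin{cases}q^{-|i-j|/2}S_{\max(i,j)}&\text{if }i\ne j,\\ S_i&\text{if }i=j,\ \lambda\ne1,\\(q-1)\sum_{r<i}S_r&\text{if }i=j,\ \lambda=1.\end{cases}
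\]
Use this formula to define $A_\lambda(i,j)$ for all $i,j\in\Z$, and form $A^\pm$ as in \eqref{parity}. Let $q^{-1/2}<|s|,|t|<1$ and $x=st$. Then
\begin{align*}
\sum_{i,j}A^-(i,j)s^it^j&=(q-2)S(x)\Big(\frac x{1-x}-\frac1{q-1}\Big)=\frac{q-2}{q-1}\,S(x)\,\frac{qx-1}{1-x},\\
\sum_{i,j}A^+(i,j)s^it^j&=S(x)\Big(\frac1{\sqrt q\,s-1}+\frac1{\sqrt q\,t-1}+\frac{q-2}{q-1}+\frac x{1-x}\Big)\\
&=\frac1{q-1}\,S(x)\,\frac{qx-1}{1-x}\cdot\frac{(\sqrt q-s)(\sqrt q-t)}{(\sqrt q\,s-1)(\sqrt q\,t-1)}.
\end{align*}
Insert \eqref{S} and use $\cZ(1/x)=x\rho(1/x)/(x-1)$. In both cases we obtain $\varphi^\pm$ times \eqref{defH}.
\end{proof}

\subsection{The coefficients of the conjectured main term}
Put $(y_1,y_2,y_3,y_4)=(z_1,z_2,w_1^{-1},w_2^{-1})$. For a function $F$ of these variables, set
\[
\widetilde F=\frac{(w_1w_2)^{-n_0}F}{\Gamma(z_1)\Gamma(z_2)\Gamma(w_1)\Gamma(w_2)}.
\]

\begin{lemma}\label{symmetry}
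The functions $\widetilde{M^\pm}$ and $\widetilde{\cR^\pm}$ are symmetric in $y_1,\dots,y_4$. They are holomorphic, and of size at most $Q^{O(1)}$, on the polyannulus $q^{-1/8}\le|y_\nu|\le q^{1/8}$.
\end{lemma}

\begin{proof}
By \eqref{FE}, $\widetilde{M^\pm}=\sum_\chi\varepsilon_\chi^{-2}\prod_\nu\cL^*(y_\nu,\chi)$, which is a symmetric polynomial. From \eqref{recipe},
\begin{equation}\label{symrecipe}
\widetilde{\cR^\pm}=\prod_\nu\Gamma(y_\nu)^{-1}\sum_{\substack{J\subset\{1,2,3,4\}\\|J|=2}}Z\big((y_a)_{a\notin J};(y_b^{-1})_{b\in J}\big)\prod_{b\in J}\cX(y_b),
\end{equation}
which is also symmetric. By \eqref{bounds}, its product with $\prod_{a<b}(y_a-y_b)$ is holomorphic and of size at most $Q^{O(1)}$ for $q^{-1/4}<|y_\nu|<q^{1/4}$. That product is antisymmetric, so it vanishes wherever $y_a=y_b$. The assertions now follow from Cauchy's estimates.
\end{proof}

Let $r^\pm(k)$ be the coefficient of $z_1^{k_1}z_2^{k_2}w_1^{k_3}w_2^{k_4}$ in the Laurent expansion of $\cR^\pm$ about the unit torus. By the lemma, $r^\pm(k)\ll Q^{O(1)}q^{-\max|k_\nu|/8}$.

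\begin{proposition}\label{coeff}
For every $k$ we have $r^\pm(k)\ll Q^\epsilon q^{-|i-j|/3}+Q^{-1}$. If $k$ is admissible and $|i-j|\le n$, then
\[
r^\pm(k)=\Delta(k)+\1_{k\ge0}H^\pm(i,j)+O(Q^{-1/12+\epsilon}).
\]
\end{proposition}

\begin{proof}
By the preceding bound we may assume that $\max|k_\nu|=O(n)$. By symmetry we may assume that $k_1\le k_2$ and $k_3\le k_4$. We extract the coefficient from each term of \eqref{recipe} on the torus
\[
|z_1|=|w_1|=q^{-2/n},\qquad|z_2|=|w_2|=q^{-1/n}.
\]
On this torus each term is $O(Q^\epsilon)$.

Multiply $z_1,z_2$ by $q^{\pm1/3}$ and divide $w_1,w_2$ by the same number. The arguments of all the factors $\cZ$ are unchanged, and the products $\cX(z_a)\cX(w_b)$ remain bounded. A suitable choice of the sign gives the first assertion.

For the second, note that $i,j\le3n/2$, and so $k_1,k_3\le3n/4$. The first term of \eqref{recipe} contributes $\Delta(k)$. In a term containing $\cX(z_1)$, the two factors $\cZ$ in the numerator which involve $z_1$ have arguments of modulus greater than $1$, and these moduli increase as $|z_1|$ decreases. So we may move to $|z_1|=q^{-1/3}$ without crossing a pole. By \eqref{bounds}, the coefficient of this term is
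\[
\ll Q^\epsilon q^{-(n-k_1)/3}\le Q^{-1/12+\epsilon}.
\]
The same argument applies to the terms containing $\cX(w_1)$.

Only the term with $a=b=2$ remains. Put $z_1=su$, $z_2=s$, $w_1=tv$ and $w_2=t$. We need the coefficient of $u^{k_1}v^{k_3}s^it^j$ in
\[
\cX(s)\cX(t)\,\cZ(uvst)\,\cZ\Big(\frac1{st}\Big)\frac{\cZ(u)\cZ(v)}{\cZ(uv/q)}.
\]
This function is holomorphic in $|u|,|v|<1$, so the coefficient vanishes unless $k\ge0$. If $k\ge0$, move first to $|s|=|t|=q^{-2/5}$ and then to $|u|=|v|=q^{1/3}$. We cross only the simple poles $u=1$ and $v=1$, and the residue in both variables gives $H^\pm(i,j)$. The other three terms are
\[
\ll Q^\epsilon q^{-2(2n-i-j)/5}\big(q^{-k_1/3}+q^{-k_3/3}\big).
\]
Since $k_2+k_4\le n$, we have $2n-i-j+k_1\ge n-k_3\ge n/4$, and similarly with $k_1$ and $k_3$ interchanged. So these terms are also $O(Q^{-1/12+\epsilon})$.
\end{proof}

\section{Bounding the unbalanced terms}\label{sec:error}

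\begin{lemma}\label{inverses}
Let $d\mid R$, $D=|d|$ and $X=q^l$ with $0\le l\le n$. Let $J(h)$ be the number of pairs $x,x'$ of degree at most $l$, coprime to $d$, with $\ov x-\ov{x'}\equiv h\pmod d$. Then $J(0)\ll X+X^2/D$, and for $d\nmid h$,
\[
J(h)\ll Q^\epsilon|(h,d)|\Big(\frac{X^2}D+\min\Big\{1+\frac{X^{3/2}}{D^{1/2}},\ D^\theta\Big\}\Big).
\]
\end{lemma}

\begin{proof}
Each of $x,x'$ determines the other modulo $d$, so $J(h)\ll X+X^2/D$ for every $h$. We may therefore assume that $d\nmid h$ and $l+1<\deg d$.

The congruence says that $x'(1-hx)\equiv x\pmod d$, and it forces $1-hx$ to be a unit. Detecting the two degree conditions with additive characters gives
\[
J(h)\ll\frac{X^2}{D^2}\sum_{\deg a,\,\deg a'<\deg d-l-1}|C|,
\]
with $C$ as in Lemma~\ref{complete}. The term $a=a'=0$ contributes $O(X^2/D)$. By that lemma, the other terms contribute $O(D^{\theta+\epsilon}|(h,d)|)$.

For the other bound let $g=(h,d)$, $d=gd_1$ and $h=gh_1$. Then $x'-x=gy$, where $y\equiv h_1xx'\pmod{d_1}$. Put $U=\max(1,|g|^{-1}(D/X)^{1/2})$. By the pigeonhole principle there are $u\ne0$ and $v$ with
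\[
|u|\le U,\qquad|v|\ll|d_1|/U,\qquad vh_1\equiv u\pmod{d_1}.
\]
Then $uxx'-vy=d_1t$ for a polynomial $t$, and
\[
|t|\ll\frac{U|g|X^2}D+\frac X{U|g|}\ll\frac{|g|X^2}D+\frac{X^{3/2}}{D^{1/2}}.
\]
Moreover,
\[
(gux-v)(gux'+v)=gu\,dt-v^2.
\]
At most two pairs $(x,x')$ make the left side vanish. For each $t$ which makes the right side nonzero, the divisor bound allows $O(Q^\epsilon)$ pairs. Summing over $t$ completes the proof.
\end{proof}

\begin{proposition}\label{unbalanced}
If $k\ge0$ is admissible and $|i-j|>(1-2\eta)n$, then $c_\lambda(k)\ll Q^{1-\eta+\epsilon}$.
\end{proposition}

\begin{proof}
Replacing $\chi$ by $\ov\chi$ and $\lambda$ by $\lambda^{-1}$ if necessary, we may assume that $j>i$. We may also assume that $k_3\le k_4$. Put
\[
X=q^{k_3},\qquad U=Q/X,\qquad N=q^{i+n-k_4},\qquad Y=NU=q^{2n+i-j}<Q^{1+2\eta}.
\]
Thus $Y$ is the product of $q^{k_1}$, $q^{k_2}$, $q^{n-k_4}$ and $U$. By admissibility, $U$ is the largest of these four numbers. Using \eqref{eta}, we deduce that
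\begin{equation}\label{sizes}
Y\le U^4,\qquad N\le Y^{3/4}\le Q^{1-2\eta}.
\end{equation}

First apply \eqref{poisson} to both $b_{k_3}(\ov\chi)$ and $b_{k_4}(\ov\chi)$, and use the second part of Lemma~\ref{gauss}. There are $O(Y)$ terms, so
\begin{equation}\label{boundA}
c_\lambda(k)\ll q^{(j-i)/2}Q^{-2}\cdot Y\cdot Q^{1+\theta+\epsilon}=Q^{\theta+\epsilon}Y^{1/2}.
\end{equation}

Next apply \eqref{poisson} to $b_{k_4}(\ov\chi)$ alone, and group $x_1$, $x_2$ and the dual variable into a single variable $m$. The first part of Lemma~\ref{gauss} gives
\[
c_\lambda(k)\ll(QNX)^{-1/2}\sum_{\substack{dd_1=R\\(d,d_1)=1}}|d|\,|B_d|,\qquad
B_d=\sum_{|m|\le N}\alpha(m)\sum_{\substack{x\in\cM_{k_3}\\(x,R)=1}}e\Big(\frac{m\,\ov{\lambda d_1x}}d\Big),
\]
with $\alpha(m)\ll Q^\epsilon$. Estimating $B_d$ trivially, we get
\begin{equation}\label{boundB}
c_\lambda(k)\ll Q^{1/2+\epsilon}(NX)^{1/2}.
\end{equation}
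Alternatively, apply Cauchy--Schwarz in $m$ and carry out the sum over $m$. With $D=|d|$, this gives
\[
|B_d|^2\ll Q^\epsilon N^2\Big(J(0)+\sum_{0<|h|<D/N}J(\lambda d_1h)\Big).
\]
The sum of $|(h,d)|$ over this range of $h$ is $O(Q^\epsilon D/N)$. Hence Lemma~\ref{inverses} yields
\[
\frac{D^2|B_d|^2}{QNX}\ll\frac{Q^\epsilon D^2}Q\Big(N+\frac{NX}D+X+\min\Big\{\frac DX+(DX)^{1/2},\ \frac{D^{1+\theta}}X\Big\}\Big).
\]
The right side increases with $D$, and $D,X\le Q$. Using \eqref{sizes}, we conclude that
\begin{equation}\label{boundC}
c_\lambda(k)\ll Q^{1+\epsilon}\Big(Q^{-\eta}+U^{-1/2}+\min\Big\{\Big(\frac UQ\Big)^{1/2}+U^{-1/4},\ \Big(\frac U{Q^{1-\theta}}\Big)^{1/2}\Big\}\Big).
\end{equation}

We now distinguish four ranges of $U$ and use \eqref{eta}.
\begin{itemize}
\item If $U\le Q^{2\eta}$, then \eqref{sizes} and \eqref{boundA} give $Q^{\theta+4\eta+\epsilon}\le Q^{1-\eta+\epsilon}$.
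\item If $Q^{2\eta}<U\le Q^{4\eta}$, we use the second entry of the minimum in \eqref{boundC}.
\item If $Q^{4\eta}<U\le Q^{1-2\eta}$, we use the first entry.
\item If $U>Q^{1-2\eta}$, then $NX=YQ/U^2\le Q^{6\eta}$, and \eqref{boundB} gives $Q^{1/2+3\eta+\epsilon}\le Q^{1-\eta+\epsilon}$. \qedhere
\end{itemize}
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{main}]
We first show that for every admissible $k\in\Z^4$,
\begin{equation}\label{goal}
c^\pm(k)-\varphi^\pm r^\pm(k)\ll Q^{1-\eta+\epsilon}.
\end{equation}
If $|i-j|>(1-2\eta)n$, each term is this small, by Propositions~\ref{unbalanced} and~\ref{coeff}. So let $|i-j|\le(1-2\eta)n$. If $k$ has a negative entry, Proposition~\ref{coeff} gives \eqref{goal} at once. If $k\ge0$ and $i+j\le3n/2$, we combine that proposition with \eqref{trivial} and \eqref{Hbound}.

In the remaining case $k\ge0$ and $i+j>3n/2$. We may assume that $k_1\le k_2$ and $k_3\le k_4$. Then
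\[
(k_2-k_1)+(k_4-k_3)=2(k_2+k_4)-i-j\le n/2,
\]
and therefore
\[
|k_1-k_3|+|k_2-k_4|=\max\big(|i-j|,\ |(k_2-k_1)-(k_4-k_3)|\big)\le(1-2\eta)n.
\]
Now \eqref{goal} follows from Propositions~\ref{asymp} and~\ref{coeff}.

Let $E=M^\pm-\varphi^\pm\cR^\pm$, and consider the coefficient of $y_1^{l_1}y_2^{l_2}y_3^{l_3}y_4^{l_4}$ in $\widetilde E$. By Lemma~\ref{symmetry} we may assume that $l_1\le l_2\le l_3\le l_4$. Then $k=(l_1,l_2,n_0-l_3,n_0-l_4)$ is admissible. For the sign $-$, the coefficient is the left side of \eqref{goal}. For the sign $+$, it is
\[
\sum_{m\in\Z_{\ge0}^4}q^{-(m_1+m_2+m_3+m_4)/2}\big(c^+(k-m)-\varphi^+r^+(k-m)\big),
\]
and every $k-m$ is admissible. Thus all Laurent coefficients of $\widetilde E$ are $O(Q^{1-\eta+\epsilon})$.

By Lemma~\ref{symmetry}, these coefficients are also $\ll Q^{O(1)}q^{-\max|l_\nu|/8}$. Use the first bound when $\max|l_\nu|$ is at most a large constant multiple of $n$, and the second otherwise. This shows that $\widetilde E\ll Q^{1-\eta+\epsilon}$ whenever $\log|y_\nu|=O(1/n)$ for all $\nu$. The same bound then holds for $E$.
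\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Here $\varphi^*(R)=Q-2$ and $\rho(x)=1-x^n/Q$. On the torus $|y_\nu-1|=\nu/n$, replacing $\rho$ by $1$ changes \eqref{symrecipe} by $O(Q^{-1+\epsilon})$. The modified sum is still symmetric, hence holomorphic, so by the maximum principle the same bound holds at $y=(1,1,1,1)$.

For a function $f(y)=\sum_{m\ge0}f_m(y-1)^m$, Laplace expansion gives
\[
\sum_{|J|=2}\frac{\prod_{b\in J}f(y_b)}{\prod_{a\notin J,\,b\in J}(y_b-y_a)}=\frac{\det\big(1,\ y_\nu,\ f(y_\nu),\ y_\nu f(y_\nu)\big)_\nu}{\det\big(1,\ y_\nu,\ y_\nu^2,\ y_\nu^3\big)_\nu}.
\]
As all $y_\nu\to1$, this tends to $[f]:=f_2^2-f_1f_3$. Hence at the central point
\[
\cR^\pm=[y^2\cX^\pm]-q^{-1}[\cX^\pm]+O(Q^{-1+\epsilon}).
\]
If $f(y)=y^x\big(1-\tfrac{\beta}{12}(y-1)^3+\cdots\big)$, then
\[
[f]=\binom x2^2-x\binom x3+\frac{\beta x}{12}=u_\beta(x).
\]
For the sign $-$ we have $y^2\cX^-(y)=y^{n+1}$, which gives $p_0(n+1)$. For the sign $+$, put $y=e^t$. Then
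\[
\log\big(y^2\cX^+(y)\big)=nt-2\sum_{m\ge1}\frac{\sinh(mt)}{m\,q^{m/2}}=\Big(n-\frac2{\sqrt q-1}\Big)t-\frac\beta{12}t^3+O(t^5),
\]
where $\beta=4\sum_{m\ge1}m^2q^{-m/2}$ is the constant in the statement. This gives $p_\beta\big(n-2/(\sqrt q-1)\big)$. Adding the two cases of Theorem~\ref{main} completes the proof.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AY} J.~C. Andrade and M. Yiasemides, \emph{The fourth power mean of Dirichlet $L$-functions in $\Fq[T]$}, arXiv:1901.06295.
\bibitem{Bagshaw} C. Bagshaw, \emph{Bilinear forms with Kloosterman and Gauss sums in function fields}, arXiv:2304.05014.
\bibitem{BFKMM1} V. Blomer, \'E. Fouvry, E. Kowalski, Ph. Michel and D. Mili\'cevi\'c, \emph{On moments of twisted $L$-functions}, Amer. J. Math. 139 (2017).
\bibitem{BFKMM2} V. Blomer, \'E. Fouvry, E. Kowalski, Ph. Michel and D. Mili\'cevi\'c, \emph{Some applications of smooth bilinear forms with Kloosterman sums}, Proc. Steklov Inst. Math. 296 (2017).
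\bibitem{COU} L. Clozel, H. Oh and E. Ullmo, \emph{Hecke operators and equidistribution of Hecke points}, Invent. Math. 144 (2001).
\bibitem{CFKRS} J.~B. Conrey, D.~W. Farmer, J.~P. Keating, M.~O. Rubinstein and N.~C. Snaith, \emph{Integral moments of $L$-functions}, Proc. London Math. Soc. 91 (2005).
\bibitem{Drinfeld} V.~G. Drinfeld, \emph{Proof of the Petersson conjecture for $\GL(2)$ over a global field of characteristic $p$}, Funct. Anal. Appl. 22 (1988).
\bibitem{FLMS} A. Florea, M. Lal\'in, A. Malik and A. Sahay, \emph{The shifted convolution problem in function fields}, preprint (2025).
\bibitem{GM} L. Grimmelt and J. Merikoski, \emph{Twisted correlations of the divisor function via discrete averages of $\SL_2(\mathbb R)$ Poincar\'e series}, preprint (2024).
\bibitem{Harder} G. Harder, \emph{Chevalley groups over function fields and automorphic forms}, Ann. of Math. 100 (1974).
\bibitem{Hayes} D.~R. Hayes, \emph{The expression of a polynomial as a sum of three irreducibles}, Acta Arith. 11 (1966).
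\bibitem{HB78} D.~R. Heath-Brown, \emph{Almost-primes in arithmetic progressions and short intervals}, Math. Proc. Cambridge Philos. Soc. 83 (1978).
\bibitem{HB81} D.~R. Heath-Brown, \emph{The fourth power mean of Dirichlet's $L$-functions}, Analysis 1 (1981).
\bibitem{Katz} N.~M. Katz, \emph{On a question of Keating and Rudnick about primitive Dirichlet characters with squarefree conductor}, Int. Math. Res. Not. (2013).
\bibitem{KSWX} B. Kerr, I.~E. Shparlinski, X. Wu and P. Xi, \emph{Bounds on bilinear forms with Kloosterman sums}, J. London Math. Soc. 108 (2023).
\bibitem{LN} R. Lidl and H. Niederreiter, \emph{Finite fields}, 2nd ed., Cambridge University Press, 1997.
\bibitem{MW} C. M{\oe}glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge University Press, 1995.
\bibitem{Rosen} M. Rosen, \emph{Number theory in function fields}, Springer, 2002.
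\bibitem{Sound} K. Soundararajan, \emph{The fourth moment of Dirichlet $L$-functions}, in: Analytic number theory, Clay Math. Proc. 7 (2007).
\bibitem{Tamam} N. Tamam, \emph{The fourth moment of Dirichlet $L$-functions for the rational function field}, Int. J. Number Theory 10 (2014); arXiv:1207.4969.
\bibitem{Weil} A. Weil, \emph{Adeles and algebraic groups}, Birkh\"auser, 1982.
\bibitem{Wu} X. Wu, \emph{The fourth moment of Dirichlet $L$-functions at the central value}, Math. Ann. 387 (2023).
\bibitem{Young} M.~P. Young, \emph{The fourth moment of Dirichlet $L$-functions}, Ann. of Math. 173 (2011).
\end{thebibliography}

\end{document}
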